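\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\l{\lambda}
\def\m{\mu}
\def\p{\partial}
\def\o{\omega}
\def\e{\varepsilon}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\gr{{\rm gr\,}}
\def\br#1#2#3{[{#1}\,{}_{#2}\,{#3}]}
\def\sect#1#2{\vskip14pt\centerline{\bf\S#1. \ #2}\nopagebreak\vskip6pt
\setcounter{section}{#1}\setcounter{equation}{0}\setcounter{theo}{0}}
\def\pf{\noindent{\it Proof.~}~}
\def\qed{\hfill$\Box$\vskip6pt}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\begin{center}
{\large\bf Filtered deformations and finite modules of the Lie conformal\\
algebra ${\rm gr\,}gc_1$: a short proof of a theorem of Su and Yue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

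{\small
\noindent{\bf Abstract.}
Su and Yue showed that $gc_1$ and $\gr gc_1$ are the only filtered Lie conformal algebras with associated graded algebra $\gr gc_1$, and that $\gr gc_1$ acts trivially on every finite module. We give short, self-contained proofs of both statements. For the first, the whole $\l$-bracket is encoded in one power series, and an explicit change of basis turns this series into a hyperbolic sine or its linear limit. For the second, we compare the eigenvalues of a commuting family of matrices at two points. Neither cohomology nor the representation theory of the Virasoro conformal algebra is used.

\vskip5pt
\noindent{\bf Key words:} Lie conformal algebras, filtered deformations, general conformal algebras, Moyal bracket

\noindent{\it Mathematics Subject Classification (2020):} 17B69, 17B65, 17B68.
}

\sect{1}{Introduction}

Lie conformal algebras were introduced by Kac \cite{K} to describe the commutation relations of local fields. For those which are finitely generated over $\C[\p]$, the structure, the modules and the cohomology are treated in \cite{DK,CK,BKV}. Among the infinite ones, the basic examples are the general conformal algebras $gc_N$ (see, e.g., \cite{BKL}), because an action on $\C[\p]^N$ is the same thing as a homomorphism into $gc_N$.

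The algebra $gc_1$ carries a natural filtration, and the associated graded algebra $\gr gc_1$ is a conformal algebra of Block type. One may ask how much of $gc_1$ can be recovered from $\gr gc_1$, and whether $\gr gc_1$ itself can be realized inside some $gc_N$. Both questions were answered by Su and Yue \cite[Theorem 1.1]{SY1}. The purpose of this paper is to give a simpler proof of their result, which reads as follows.

\begin{theo}{\bf(Main Theorem)}\label{main}
\begin{enumerate}
\item[\rm(1)] If $G$ is a filtered Lie conformal algebra with $\gr G\cong\gr gc_1$, then $G$ is isomorphic to $gc_1$ or to $\gr gc_1$.
\item[\rm(2)] Every representation of $\gr gc_1$ on a finite $\C[\p]$-module is trivial. Consequently $\gr gc_1\not\cong gc_1$, and no $gc_N$ contains a copy of $\gr gc_1$, although $\gr gc_1$ is simple, finitely generated, free over $\C[\p]$ and of linear growth.
\end{enumerate}
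\end{theo}

In \cite{SY1}, the proof of (1) begins with a case-by-case computation of the second cohomology of ${\rm Vir}\ltimes M_{a,0}$ with coefficients in modules of rank one. It then determines a dozen structure polynomials one after another, and ends with an induction. We know of no other proof of (1). The proof of (2) rests on the composition series of finite Virasoro modules from \cite{CK}, and examines four kinds of pairs of composition factors. The same method is applied to a wider class of algebras in \cite{SY2}, and related results on finite modules appear in \cite{SXY,HPC}.

Our proof of (1) starts from the observation that the lowest generator of $G$ defines a derivation which behaves like $d/dx$. In a basis adapted to this derivation, the entire bracket is described by a single power series, and the Jacobi identity becomes a functional equation (Section 4). This equation is familiar from the uniqueness of the Moyal bracket \cite{BFFLS,A,F}, and Tzanakis and Dimakis \cite{TD} solved it for entire functions. The expansion to second order in Lemma \ref{inv} and the final differential equation in Theorem \ref{sinh} are found in \cite[\S4 and Appendix]{TD}. We cannot quote their result, since our series are formal and our changes of basis must be polynomial in $\p$. Where they integrate a system of partial differential equations, we use an explicit normalization on the diagonal (Lemmas \ref{div} and \ref{diag}). The complete solution is given in Section 3.

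Part (2), which may be viewed as a relative of Groenewold's obstruction to quantization \cite{G}, is proved in Section 5 by linear algebra. The trace argument used there is Jacobson's \cite{J}.

\sect{2}{The algebras $gc_1$ and $\gr gc_1$}

\begin{defi}\rm
A {\it Lie conformal algebra} is a $\C[\p]$-module $G$ with a $\C$-bilinear map $G\times G\to G[\l]$, $(a,b)\mapsto\br a\l b$, satisfying
\begin{align*}
&\br{\p a}\l b=-\l\br a\l b,\qquad \br a\l{\p b}=(\p+\l)\br a\l b &&\mbox{(sesquilinearity)},\\
&\br a\l b=-\br b{-\l-\p}a &&\mbox{(skew-symmetry)},\\
&\br a\l{\br b\m c}=\br{\br a\l b}{\l+\m}c+\br b\m{\br a\l c} &&\mbox{(Jacobi identity)}.
\end{align*}
A {\it module} over $G$ is a $\C[\p]$-module $V$ with a map $G\times V\to V[\l]$, $(a,v)\mapsto a_\l v$, which is sesquilinear in the same sense and satisfies $a_\l(b_\m v)-b_\m(a_\l v)=\br a\l b_{\l+\m}v$. It is {\it finite} if it is finitely generated over $\C[\p]$, and {\it trivial} if all $a_\l v$ vanish.
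\end{defi}

The algebra $gc_N$ consists of the $N\times N$ matrices over $\C[\p,x]$, with
\begin{equation}\label{gc}
\br P\l Q=P(-\l,x+\p+\l)\,Q(\p+\l,x)-Q(\p+\l,x-\l)\,P(-\l,x).
\end{equation}
It acts faithfully on $\C[\p]^N$ by $P_\l v=P(-\l,\p+\l)\,v(\p+\l)$.

\begin{defi}\rm
A {\it filtration} of $G$ is an increasing chain of $\C[\p]$-submodules $G^{(i)}$, $i\in\Z$, with union $G$ and intersection $0$, such that $\br{G^{(i)}}\l{G^{(j)}}\subseteq G^{(i+j)}[\l]$. The {\it associated graded algebra} is $\gr G=\bigoplus_iG^{(i)}/G^{(i-1)}$ with the induced bracket. As in \cite{SY1}, isomorphisms between associated graded algebras are understood to preserve degrees.
\end{defi}

We filter $gc_1=\C[\p,x]$ by letting $gc_1^{(i)}$ consist of the polynomials of degree at most $i+1$ in $x$. For $n\ge0$, let $\bar e_n\in\gr gc_1$ be the class of $x^n$. It has degree $n-1$, and is called $J_{n-1}$ in \cite{SY1}. The $\bar e_n$ form a $\C[\p]$-basis of $\gr gc_1$, and \eqref{gc} gives
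\begin{equation}\label{block}
\br{\bar e_m}\l{\bar e_n}=\big((m+n)\l+m\p\big)\,\bar e_{m+n-1},\qquad\mbox{where }\bar e_{-1}=0.
\end{equation}

The {\it growth} of a finitely generated conformal algebra is that of the function $r(n)$, the rank of the $\C[\p]$-span of the coefficients of all iterated brackets of at most $n$ generators.

\begin{lemm}\label{simple}
The algebra $\gr gc_1$ is simple, is generated by $\bar e_0$ and $\bar e_2$, and has linear growth.
\end{lemm}

\pf The coefficient of $\l$ in $\br{\bar e_0}\l{\cdot}$ is the $\C[\p]$-linear map $\bar e_n\mapsto n\bar e_{n-1}$. Hence a nonzero ideal contains $q(\p)\bar e_0$ for some $q\ne0$. Since $\br{q(\p)\bar e_0}\l{\bar e_{n+1}}=(n+1)\l q(-\l)\bar e_n$, it contains every $\bar e_n$. Next, the coefficients of $\l$ in $\br{\bar e_0}\l{\bar e_2}$ and $\br{\bar e_2}\l{\bar e_n}$ are $2\bar e_1$ and $(n+2)\bar e_{n+1}$. So $\bar e_0,\bar e_2$ generate the algebra and $r(n)\ge n$. The grading shows that $r(n)\le n+2$.\qed

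\sect{3}{A functional equation}

Let $u=(s,\l)$, $v=(t,\m)$ and $w=(r,\nu)$ be pairs of indeterminates, and put
$$\o=\o(u,v)=t\l-s\m.$$
We call a series $F(u,v)\in\C[\l,\m][[s,t]]$ {\it admissible} if
\begin{align}
&F(u,v)=-F(v,u),\label{F1}\\
&F(w,u+v)F(u,v)=F(w,u)F(u+w,v)+F(w,v)F(u,v+w),\label{F2}\\
&F\equiv\o\ \ ({\rm mod}\ (s,t)^2),\qquad F|_{s=0}\equiv t\l\ \ ({\rm mod}\ \l^2).\label{F3}
\end{align}
In particular $F(0,v)=0$. Linear substitutions in $F$ are made in the ring of formal power series in all the variables. For $g\in1+s\,\C[\l][[s]]$, define
$$F^g(u,v)=F(u,v)\,\frac{g(u)g(v)}{g(u+v)}.$$
This series is again admissible. Indeed, each term of \eqref{F2} is multiplied by the same factor $g(u)g(v)g(w)/g(u+v+w)$, while $g(u)g(v)/g(u+v)$ is symmetric and is congruent to $1$ both modulo $(s,t)$ and modulo $(s,\l)$.

Throughout this section $F$ is admissible.

\begin{lemm}\label{div}
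We have $F=\o H$, where $H\in\C[\l,\m][[s,t]]$ satisfies $H\equiv1\ ({\rm mod}\ (s,t))$ and $H(0,v)=H(u,0)=1$.
\end{lemm}

\pf Fix $z\in\C^2$ and let $\beta(a,b)=F(az,bz)\in\C[[a,b]]$. We claim that $\beta=0$. If not, write $\beta(a,b)=a^k\ell(b)+O(a^{k+1})$ with $\ell\ne0$. Here $k\ge1$, because $F(0,v)=0$. Substitute $(u,v,w)=(az,bz,cz)$ in \eqref{F2}. The coefficient of $c^k$ gives
$$\ell(a+b)\,\beta(a,b)=\big(\ell(a)+\ell(b)\big)\,\beta(a,b),$$
so $\ell(b)=\gamma b$ for some $\gamma\ne0$. Thus $\beta$ contains the term $\gamma a^kb$, and by \eqref{F1} it also contains $-\gamma ab^k$. The minimality of $k$ forces $k=1$, and then $\gamma=-\gamma$. This contradiction proves the claim.

Hence each homogeneous component of $F$ vanishes at all pairs of linearly dependent vectors, that is, on the quadric $\o=0$. As $\o$ is irreducible, it divides each component, and $F=\o H$. Since $\o$ is bilinear in $(s,t)$ and $(\l,\m)$, the series $H$ lies in $\C[\l,\m][[s,t]]$. The two congruences \eqref{F3} give $H\equiv1\ ({\rm mod}\ (s,t))$ and $H(0,v)=1$. Finally, $H$ is symmetric by \eqref{F1}.\qed

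\begin{lemm}\label{diag}
After replacing $F$ by a suitable $F^g$, we may suppose that $H(u,u)=1$.
\end{lemm}

\pf By Lemma \ref{div}, the series $\log H(u,u)=\sum c_{ij}s^i\l^j$ lies in $s\,\C[\l][[s]]$ and has no terms with $i+j\le1$. Take
$$g(u)=\exp\sum_{i,j}\frac{c_{ij}}{2^{i+j}-2}\,s^i\l^j.$$
Then $g(2u)/g(u)^2=H(u,u)$, as required.\qed

\begin{lemm}\label{inv}
If $H(u,u)=1$, then $F=f(\o)$ for some power series $f$ in one variable.
\end{lemm}

\pf Fix $z\in\C^2$. The maps $T_\e u=u+\e\,\o(z,u)z$ form a one-parameter subgroup of $SL_2(\C)$. Let $X$ be the corresponding derivation,
$$(XP)(u,v)=\frac{d}{d\e}\Big|_{\e=0}P(T_\e u,T_\e v).$$
Since $H(0,u)=1$, we can write $F(\e z,u)=\e\,\o(z,u)+\e^2Q(u)+O(\e^3)$. Put $w=\e z$ in \eqref{F2}. The coefficient of $\e^2$ gives
\begin{equation}\label{second}
XF=\big(Q(u+v)-Q(u)-Q(v)\big)F.
\end{equation}
As $X\o=0$, the same equation holds with $H$ in place of $F$. In that equation set $v=u$. The left side vanishes because $H(T_\e u,T_\e u)=1$, and we obtain $Q(2u)=2Q(u)$. So $Q$ is a linear form, and \eqref{second} becomes $XF=0$.

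The subgroups $T_\e$ for $z=(1,0)$ and $z=(0,1)$ generate $SL_2(\C)$. Therefore every homogeneous component $P$ of $F$ is $SL_2(\C)$-invariant. A pair of vectors $u,v$ with $\o(u,v)\ne0$ is carried to the pair $(0,\o(u,v)),\,(1,0)$ by an element of $SL_2(\C)$. Hence $P=P((0,\o),(1,0))$ is a polynomial in $\o$.\qed

We can now solve the equation.

\begin{theo}\label{sinh}
For every admissible $F$ there is $g\in1+s\,\C[\l][[s]]$ such that either $F^g=\o$, or $F^g=\frac2h\sinh\frac{h\o}2$ for some nonzero $h\in\C$.
\end{theo}

\pf By Lemmas \ref{diag} and \ref{inv}, we may suppose $F=f(\o)$. By \eqref{F1} and \eqref{F3}, $f$ is odd and $f'(0)=1$. The quadratic forms $a=\o(u,v)$, $b=\o(w,u)$, $c=\o(w,v)$ are algebraically independent, and \eqref{F2} reads
$$f(b+c)f(a)=f(b)f(a+c)+f(c)f(a-b).$$
The coefficient of $b^2c$ gives $f''(a)=f'''(0)f(a)$. Write $f'''(0)=h^2/4$. Then $f(a)=a$ if $h=0$, and $f(a)=\frac2h\sinh\frac{ha}2$ otherwise.\qed

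\sect{4}{Proof of Theorem \ref{main}(1)}

Let $G$ be filtered with $\gr G\cong\gr gc_1$, and write $G_n=G^{(n-1)}$. Choose $e_n\in G_n$ lifting $\bar e_n$. Then $G_n=0$ for $n<0$, the elements $e_0,\dots,e_n$ form a $\C[\p]$-basis of $G_n$, and
\begin{equation}\label{lead}
\br{e_m}\l{e_n}\equiv\big((m+n)\l+m\p\big)e_{m+n-1}\quad({\rm mod}\ G_{m+n-2}[\l]).
\end{equation}
In particular, we have exactly
\begin{equation}\label{low}
\br{e_0}\l{e_0}=0,\qquad\br{e_0}\l{e_1}=\l e_0,\qquad\br{e_1}\l{e_0}=(\l+\p)e_0.
\end{equation}
Define linear maps $Z,D:G\to G$ by $\br{e_0}\l a=Za+\l Da+O(\l^2)$.

\begin{lemm}\label{der}
We have $Z=0$, and $D$ is a $\C[\p]$-linear derivation of the $\l$-bracket. Moreover, by re-choosing $e_n$ for $n\ge1$, we may suppose that $De_n=ne_{n-1}$ for all $n$.
\end{lemm}

\pf By sesquilinearity and the Jacobi identity, $Z$ is a $\C[\p]$-linear derivation, and $Ze_1=0$ by \eqref{low}. Suppose $Z\ne0$, and let $n$ be minimal with $Ze_n\ne0$. Write $Ze_n\equiv q(\p)e_m\ ({\rm mod}\ G_{m-1})$ with $q\ne0$. Then $m<n$ by \eqref{lead}. As $Z$ kills $G_{n-1}$, the coefficients of $e_m$ in $Z\br{e_1}\l{e_n}=\br{e_1}\l{Ze_n}$ give
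$$\big((n+1)\l+\p\big)\,q(\p)=\big((m+1)\l+\p\big)\,q(\p+\l).$$
Comparing degrees in $\l$, we see that $q$ is constant. Then $m=n$, a contradiction. So $Z=0$.

Now take the coefficient of $\nu$ in the two identities
$$\br{e_0}\nu{\p a}=(\p+\nu)\br{e_0}\nu a,\qquad
\br{e_0}\nu{\br a\l b}=\br{\br{e_0}\nu a}{\nu+\l}b+\br a\l{\br{e_0}\nu b}.$$
Since $Z=0$, we obtain $D\p=\p D$ and $D\br a\l b=\br{Da}\l b+\br a\l{Db}$.

By \eqref{lead}, $De_n-ne_{n-1}\in G_{n-2}$, so $DG_n=G_{n-1}$ for all $n$ by induction. Thus $De_n-ne_{n-1}\in DG_{n-1}$. For $n=1,2,\dots$ in turn, we subtract an element of $G_{n-1}$ from $e_n$ to get $De_n=ne_{n-1}$.\qed

Fix such a basis, and set
$$E(s)=\sum_{n\ge0}\frac{s^n}{n!}\,e_n,\qquad\mbox{so that}\quad DE(s)=sE(s).$$

\begin{lemm}\label{kernel}
There is an admissible series $F$ such that
\begin{equation}\label{EE}
\br{E(s)}\l{E(t)}=F(u,v)\,E(s+t),\qquad\mbox{where }\m=-\l-\p.
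\end{equation}
\end{lemm}

\pf Write the left side as $\sum_kF_k\,e_k/k!$ with $F_k\in\C[\l,\p][[s,t]]$. Since $D$ is a derivation, it multiplies the left side by $s+t$. Hence $F_{k+1}=(s+t)F_k$, which is \eqref{EE} with $F=F_0$.

Skew-symmetry of the bracket gives \eqref{F1}. For \eqref{F2}, put $\m=-\l-\nu-\p$. By \eqref{EE} and sesquilinearity,
\begin{align*}
\br{E(r)}\nu{\br{E(s)}\l{E(t)}}&=F(w,u+v)F(u,v)\,E(r+s+t),\\
\br{\br{E(r)}\nu{E(s)}}{\nu+\l}{E(t)}&=F(w,u)F(u+w,v)\,E(r+s+t),\\
\br{E(s)}\l{\br{E(r)}\nu{E(t)}}&=F(w,v)F(u,v+w)\,E(r+s+t).
\end{align*}
So \eqref{F2} is the Jacobi identity. The first congruence in \eqref{F3} is \eqref{low}. The second holds because $\br{e_0}\l{E(t)}\equiv\l DE(t)=t\l E(t)\ ({\rm mod}\ \l^2)$.\qed

\noindent{\it Proof of Theorem \ref{main}(1).~}~Take $g$ as in Theorem \ref{sinh}, and replace $E(s)$ by $g(s,-\p)E(s)$. This changes each $e_n$ by an element of $G_{n-1}$, so we again have a basis of $G$. By sesquilinearity, \eqref{EE} holds in the new basis with $F^g$ in place of $F$. There are two cases.

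If $F^g=\o=t\l+s(\l+\p)$, then the coefficients of $s^mt^n$ in \eqref{EE} are the relations \eqref{block}. Thus $G\cong\gr gc_1$.

If $F^g=\frac2h\sinh\frac{h\o}2$ with $h\ne0$, we further replace $E(s)$ by $hE(s/h)$ and get
\begin{equation}\label{moyal}
\br{E(s)}\l{E(t)}=\big(e^{\o/2}-e^{-\o/2}\big)E(s+t).
\end{equation}
On the other hand, the elements $(x+\p/2)^n$ form a $\C[\p]$-basis of $gc_1$, and their generating series is $e^{s(x+\p/2)}$. Substituting $P=e^{s(x+\p/2)}$ and $Q=e^{t(x+\p/2)}$ in \eqref{gc} gives exactly \eqref{moyal}. Thus $e_n\mapsto(x+\p/2)^n$ is an isomorphism $G\cong gc_1$.\qed

\begin{rema}\rm
For comparison with \cite{SY1}, take $J_{-1}=1$, $J_0=x+\p/2$ and $J_1=x(x+\p)$ in $gc_1$. Then $\br{J_0}\l{J_0}=(2\l+\p)J_0$, and
$$\br{J_{-1}}\l{J_1}=2\l J_0,\qquad\br{J_0}\l{J_1}=(3\l+\p)J_1-\tfrac12\l^2\p J_{-1}.$$
These relations have the normal form of \cite[\S4]{SY1}, with parameters $c=0$ and $b=-\frac12$. So the equality $b=0$, stated in Lemma 4.7 of the arXiv version of \cite{SY1}, can hold only after a suitable choice of $J_0$. The proof above does not depend on that lemma.
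\end{rema}

\sect{5}{Proof of Theorem \ref{main}(2)}

We first consider a free module $V=\C[\p]^N$ over $\gr gc_1$. By sesquilinearity, $\bar e_n$ acts by $v(\p)\mapsto A_n(\l,\p)\,v(\p+\l)$ for some $N\times N$ polynomial matrix $A_n(\l,y)$. Write
$$A_n(\l,y)=B_n(y)+\l C_n(y)+O(\l^2).$$
By \eqref{block}, the module axiom for $\bar e_m,\bar e_n$ at $\m=0$ is
\begin{equation}\label{mod}
A_m(\l,y)B_n(y+\l)-B_n(y)A_m(\l,y)=n\l\,A_{m+n-1}(\l,y),
\end{equation}
where the right side is $0$ for $n=0$. Setting $\l=0$ shows that the $B_n(y)$ commute with one another.

\begin{lemm}\label{nil}
For all $m\ge0$ and $y\in\C$, the matrix $S_m=B_0B_{m+1}-B_1B_m$ is nilpotent.
\end{lemm}

\pf For $n=2$, the coefficient of $\l$ in \eqref{mod} gives $[C_m,B_2]=2B_{m+1}-B_m\frac{dB_2}{dy}$. Therefore
$$2S_m=[Y,B_2],\qquad\mbox{where }Y=B_0C_m-B_mC_0.$$
Since $S_m$ commutes with $B_2$, the matrix $2S_m^k=[S_m^{k-1}Y,B_2]$ has trace zero for every $k\ge1$.\qed

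\begin{lemm}\label{free}
All the matrices $A_m$ are zero.
\end{lemm}

\pf Otherwise we can fix $\l,y\in\C$ with $\l\ne0$ such that the span $W\subseteq gl_N$ of the matrices $A_m=A_m(\l,y)$ is nonzero. Define operators on $gl_N$ by
$$L_nM=B_n(y)M,\qquad R_nM=MB_n(y+\l).$$
They all commute, and \eqref{mod} says that $(R_n-L_n)A_m=n\l A_{m+n-1}$. In particular, $T=(R_2-L_2)/(2\l)$ sends $A_m$ to $A_{m+1}$, and $R_n-L_n=n\l T^{n-1}$ on $W$. Let $\xi$ be an eigenvalue of $T$ on $W$. Then the space
$$\{M\in gl_N\mid(R_n-L_n)M=n\l\xi^{n-1}M\mbox{ for all }n\ge0\}$$
is nonzero (for $n=0$, read $n\l\xi^{n-1}$ as $0$). It is stable under all $L_n$ and $R_n$, so it contains a common eigenvector of these operators. The eigenvalues $b_n$ of $L_n$ and $c_n$ of $R_n$ satisfy
\begin{equation}\label{eig}
c_n-b_n=n\l\xi^{n-1},\qquad b_0b_{n+1}=b_1b_n,\qquad c_0c_{n+1}=c_1c_n,
\end{equation}
where the last two relations come from Lemma \ref{nil} at the points $y$ and $y+\l$.

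Note that $c_0=b_0$. If $b_0=0$, then $b_1^2=c_1^2=0$, contrary to $c_1-b_1=\l$. So $b_0\ne0$, and $b_n=b_0\zeta^n$, $c_n=b_0\eta^n$ for some $\zeta,\eta\in\C$. The first relation in \eqref{eig} for $n=1,2,3$ now gives
$$\eta\ne\zeta,\qquad\eta+\zeta=2\xi,\qquad\eta^2+\eta\zeta+\zeta^2=3\xi^2.$$
But then $(\eta-\zeta)^2=4(\eta^2+\eta\zeta+\zeta^2)-3(\eta+\zeta)^2=0$, a contradiction.\qed

\noindent{\it Proof of Theorem \ref{main}(2).~}~Let $V$ be any finite module over $\gr gc_1$, and let $V_0$ be its $\C[\p]$-torsion. If $q(\p)v=0$ with $q\ne0$, then $q(\p+\l)\,a_\l v=0$ for all $a\in\gr gc_1$. The top coefficient in $\l$ shows that $a_\l v=0$. So $V_0$ is a trivial submodule. The quotient $V/V_0$ is free of finite rank, hence trivial by Lemma \ref{free}. It follows that $a_\l(b_\m v)=0$ for all $a,b,v$, so every bracket acts as zero on $V$. Since $\br{\bar e_0}\l{\bar e_{n+1}}=(n+1)\l\bar e_n$, the module $V$ is trivial.

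As $gc_N$ acts faithfully on $\C[\p]^N$, every homomorphism $\gr gc_1\to gc_N$ is zero. In particular, $\gr gc_1\not\cong gc_1$. The remaining assertions follow from \eqref{block} and Lemma \ref{simple}.\qed

{\small
\begin{thebibliography}{99}
\bibitem{A} W. Arveson, Quantization and the uniqueness of invariant structures, {\it Comm. Math. Phys.} {\bf89} (1983), 77--102.

\bibitem{BKV} B. Bakalov, V. Kac, A. Voronov, Cohomology of conformal algebras, {\it Comm. Math. Phys.} {\bf200} (1999), 561--598.

\bibitem{BFFLS} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz, D. Sternheimer, Deformation theory and quantization I, {\it Ann. Physics} {\bf111} (1978), 61--110.

\bibitem{BKL} C. Boyallian, V. Kac, J. Liberati, On the classification of subalgebras of ${\rm Cend}_N$ and $gc_N$, {\it J. Algebra} {\bf260} (2003), 32--63.

\bibitem{CK} S.-J. Cheng, V. Kac, Conformal modules, {\it Asian J. Math.} {\bf1} (1997), 181--193.

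\bibitem{DK} A. D'Andrea, V. Kac, Structure theory of finite conformal algebras, {\it Selecta Math.} {\bf4} (1998), 377--418.

\bibitem{F} P. Fletcher, The uniqueness of the Moyal algebra, {\it Phys. Lett. B} {\bf248} (1990), 323--328.

\bibitem{G} H. J. Groenewold, On the principles of elementary quantum mechanics, {\it Physica} {\bf12} (1946), 405--460.

\bibitem{HPC} Y. Hong, Y. Pan, H. Chen, On a class of infinite simple Lie conformal algebras, arXiv:1906.12107.

\bibitem{J} N. Jacobson, Rational methods in the theory of Lie algebras, {\it Ann. of Math.} {\bf36} (1935), 875--881.

\bibitem{K} V. Kac, {\it Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{SXY} Y. Su, C. Xia, L. Yuan, Classification of finite irreducible conformal modules over a class of Lie conformal algebras of Block type, arXiv:1712.06806.

\bibitem{SY1} Y. Su, X. Yue, Filtered Lie conformal algebras whose associated graded algebras are isomorphic to that of general conformal algebra $gc_1$, arXiv:1107.0770.

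\bibitem{SY2} Y. Su, X. Yue, Another class of simple graded Lie conformal algebras that cannot be embedded into general Lie conformal algebras, arXiv:2101.09707.

\bibitem{TD} C. Tzanakis, A. Dimakis, On the uniqueness of the Moyal structure of phase-space functions, arXiv:q-alg/9605018.
\end{thebibliography}
}

\end{document}
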